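\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\orb}{\mathcal{O}(S)}

\title{On the typical Hilbert space contraction\\ in the strong topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Eisner and
M\'atrai that, in the strong topology, a typical contraction on an
infinite dimensional separable Hilbert space is unitarily equivalent
to the backward shift of infinite multiplicity. We show that the
unitary orbit of this shift is a dense $G_\delta$ set. Both of these
properties are obtained from one classical isometry.
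\end{abstract}

\section{Introduction}

A property of the points of a Baire space is called \emph{typical} if
it fails only on a meager set. For the contractions on an infinite
dimensional separable Hilbert space, what is typical depends on the
topology. T.~Eisner \cite{E} proved that in the weak topology a
typical contraction is unitary. T.~Eisner and T.~M\'atrai
\cite[Theorem~5.2]{EM} discovered that in the strong topology there
is, up to unitary equivalence, only one typical contraction: the
backward shift of infinite multiplicity. The latter theorem is the
subject of this note.

We know of two proofs. Both use the Wold decomposition to reduce the
theorem to three separate category statements: a typical contraction
is strongly stable, it is a co-isometry, and its kernel is infinite
dimensional. In \cite{EM}, the second statement comes from an
extension lemma for contractions on finite dimensional subspaces and a
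convergence lemma for almost norming vectors. For the third, one
first finds large subspaces on which a typical contraction is small
\cite[Lemma~5.13]{EM}, and then perturbs them into the kernel. The
shorter proof of S.~Grivaux, \'E.~Matheron and Q.~Menet
\cite[Theorem~5.2]{GMM2} is the earlier work closest to ours. They
construct a dense set of co-isometries, identify the co-isometries
with the points of continuity of the identity map from the strong to
the strong-star topology, and apply the theorem on continuity points
of maps of the first Borel class. Two more lemmas give the other two
statements, and \cite[Lemma~5.13]{EM} is needed again.

We work with the orbit of the shift itself, and this changes the proof
in two ways. First, we approximate an arbitrary contraction directly
by copies of the shift. This takes a few lines and replaces all the
separate density arguments. Second, we compute the dimension of the
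kernel instead of constructing vectors in it. For a co-isometry $A$
and an orthonormal basis $(e_j)$ we have
\[
 \dim\ker A=\sum_{j}\bigl(1-\|Ae_j\|^2\bigr),
\]
and the terms of this series are non-negative and strongly continuous
in $A$. As a result, the orbit can be written down as a $G_\delta$
set in one formula. Approximate kernels, perturbations and points of
continuity do not appear. The Wold decomposition need not be quoted
either, since the isometry that gives the approximation also gives the
unitary equivalence. Beyond elementary Hilbert space geometry, the
proof uses only the square root of a positive operator.

Section~\ref{sprel} fixes the notation, Section~\ref{sstrong} contains
the proof, and Section~\ref{sout} comments on other spaces.

Let us say where the ingredients come from. The isometry of
Lemma~\ref{model} is the refinement, due to C.~Foia\c{s} and to
L.~de~Branges and J.~Rovnyak, of G.-C.~Rota's universal model
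\cite{R}; see \cite{H}. Turning a restriction of an operator into a
strong limit of its unitary conjugates is a device familiar from the
theory of subnormal operators; see \cite{CH}. The description of the
shift by the three properties above is the one used in \cite{EM} and
\cite{GMM2}. That strong stability and being a co-isometry are
$G_\delta$ conditions can be found in \cite[Lemma~5.9]{EM} and
\cite{GMM1}, respectively. Our contribution is the shorter route
through these standard facts, each of which we prove as far as it is
needed.

\section{Preliminaries}\label{sprel}

We refer to \cite{K} for Baire category and to \cite{H} for Hilbert
space operators. A dense $G_\delta$ set is co-meager, because its
complement is a countable union of closed sets with empty interior.

We write $\nat=\{0,1,2,\dots\}$. Throughout, $H$ is an infinite
dimensional complex separable Hilbert space with a fixed orthonormal
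basis $\{e_j\colon j\in\nat\}$, and $C(H)$ is the set of linear
operators on $H$ of norm at most one. We call $A\in C(H)$
\emph{strongly stable} if $A^nx\to0$ $(x\in H)$, and a
\emph{co-isometry} if $AA^\star=\Id$.

The \emph{strong topology} on $C(H)$ is the topology of pointwise norm
convergence. It is Polish. As in \cite{EM}, the prefix $s$- refers to
this topology. For $x\in H$ and $n\in\nat$, the map $A\mapsto A^nx$ is
$s$-continuous on $C(H)$, since
\begin{equation}\label{powers}
 \|B^nx-A^nx\|\le\sum_{k<n}\|(B-A)A^kx\|\qquad(A,B\in C(H)).
\end{equation}

If $P$ is the orthogonal projection onto a closed subspace $E$ of $H$
and $(f_k)$ is an orthonormal basis of $E$, then Parseval's identity
gives
\begin{equation}\label{trace}
 \sum_{j}\|Pe_j\|^2=\sum_k\sum_j|\langle e_j,f_k\rangle|^2
 =\dim E\in\nat\cup\{\infty\}.
\end{equation}

\section{The strong topology}\label{sstrong}

\begin{defin}
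For a Hilbert space $E$, the \emph{backward shift} $S_E$ on
$\ell^2(\nat,E)$ is given by
\[
 S_E(x_0,x_1,x_2,\dots)=(x_1,x_2,x_3,\dots).
\]
We put $S=S_H$, and we let $\orb\subseteq C(H)$ be the set of
operators on $H$ which are unitarily equivalent to $S$.
\end{defin}

If $E$ is separable and infinite dimensional, then a unitary operator
$E\to H$, applied in each coordinate, shows that $S_E$ is unitarily
equivalent to $S$. Taking $E=\ell^2(\nat)$, we see that $\orb$ is the
orbit considered in \cite[Theorem~5.2]{EM}.

\begin{thm}\label{main}
The set $\orb$ is $s$-dense and $s$-$G_\delta$ in $C(H)$. In
particular, an $s$-typical contraction is unitarily equivalent to $S$.
\end{thm}

We first embed every strongly stable contraction into $S$.
Approximating the embedding by unitary operators gives density.
Computing its range for a co-isometry gives the $G_\delta$ description.

\subsection{Approximation by shifts}

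\begin{lem}\label{model}
Let $A\in C(H)$ be strongly stable and set $D=(\Id-A^\star A)^{1/2}$.
Then
\[
 Wx=(Dx,\,DAx,\,DA^2x,\,\dots)\qquad(x\in H)
\]
defines an isometry $W\colon H\to\ell^2(\nat,H)$ with $WA=SW$.
\end{lem}

\begin{proof}
Since $\|Dy\|^2=\|y\|^2-\|Ay\|^2$ $(y\in H)$, we have
\[
 \sum_{n\in\nat}\|DA^nx\|^2
 =\sum_{n\in\nat}\bigl(\|A^nx\|^2-\|A^{n+1}x\|^2\bigr)=\|x\|^2.
\]
Both $WAx$ and $SWx$ are equal to $(DAx,DA^2x,\dots)$.
\end{proof}

\begin{prop}\label{dense}
The set $\orb$ is $s$-dense in $C(H)$.
\end{prop}

\begin{proof}
Every $A\in C(H)$ is the limit of $rA$ as $r\uparrow1$, so it suffices
to approximate an operator $A$ with $\|A\|<1$. Such an $A$ is strongly
stable; let $W$ be its isometry from Lemma~\ref{model}. Completing
$We_0,\dots,We_n$ to an orthonormal basis, we get a unitary operator
$U_n\colon H\to\ell^2(\nat,H)$ with $U_ne_j=We_j$ $(j\le n)$. Then
$U_nx\to Wx$ for every $x\in H$, and hence
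\[
 \|U_n^{-1}SU_nx-Ax\|=\|SU_nx-U_nAx\|\longrightarrow\|SWx-WAx\|=0.
 \qedhere
\]
\end{proof}

\subsection{Unitary equivalence to the shift}

\begin{prop}\label{char}
An operator $A\in C(H)$ belongs to $\orb$ if and only if
\begin{enumerate}
\item[\rm(a)] $\lim_n\|A^ne_j\|=0$ for every $j\in\nat$;
\item[\rm(b)] $\|A^\star e_j\|=1$ for every $j\in\nat$;
\item[\rm(c)] $\sum_{i\in\nat}\bigl(1-\|Ae_i\|^2\bigr)=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The powers of $A$ are contractions, so (a) means that $A$ is strongly
stable. Condition (b) says that the positive operator $\Id-AA^\star$
has zero diagonal, which means that $AA^\star=\Id$. In that case
$A^\star A$ is a self-adjoint idempotent with kernel $E=\ker A$. So
$D=(\Id-A^\star A)^{1/2}=\Id-A^\star A$ is the orthogonal projection
onto $E$, and by \eqref{trace} the sum in (c) is
$\sum_i\|De_i\|^2=\dim E$. Thus (a)--(c) together say that $A$ is a
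strongly stable co-isometry with infinite dimensional kernel. This is
true of $S$, hence of every member of $\orb$.

Conversely, assume (a)--(c). The isometry $W$ of Lemma~\ref{model}
then maps $H$ into $\ell^2(\nat,E)$. Since $AA^\star=\Id$ and
$DA^\star=A^\star-A^\star AA^\star=0$, we have
\[
 Wy=(y,0,0,\dots)\quad(y\in E),\qquad
 WA^\star x=(0,Dx,DAx,\dots)\quad(x\in H).
\]
So for $y\in E$, the sequence $W(A^\star)^ny$ has $y$ in position $n$
and $0$ elsewhere. These sequences span a dense subspace of
$\ell^2(\nat,E)$, and the range of an isometry is closed. Hence $W$ is
a unitary operator from $H$ onto $\ell^2(\nat,E)$ with $WA=S_EW$. As
$\dim E=\infty$, we get $A\in\orb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $j,n\in\nat$ and an integer $m\ge1$, let $G(j,m,n)$ be the set of
those $A\in C(H)$ which satisfy
\[
 \|A^ne_j\|<\frac1m,\qquad
 \sum_{i<n}|\langle Ae_i,e_j\rangle|^2>1-\frac1m,\qquad
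 \sum_{i<n}\bigl(1-\|Ae_i\|^2\bigr)>m.
\]
This set is $s$-open by \eqref{powers}. As $n$ grows, the first
quantity decreases, the second increases to $\|A^\star e_j\|^2\le1$,
and the third increases to the sum in (c). Therefore
Proposition~\ref{char} reads
\[
 \orb=\bigcap_{j\in\nat}\ \bigcap_{m\ge1}\ \bigcup_{n\in\nat}G(j,m,n).
\]
So $\orb$ is $s$-$G_\delta$, and it is $s$-dense by
Proposition~\ref{dense}.
\end{proof}

We add a remark, not needed for the proof, on the role of condition
(c). The set $\{A\in C(H)\colon\dim\ker A=\infty\}$ is \emph{not}
$s$-$G_\delta$. Indeed, it contains the finite rank contractions, so
it is dense in the strong-star topology, which is Polish and finer
than the strong topology. If it were $s$-$G_\delta$, it would be
co-meager in the strong-star topology, where a typical contraction is
injective \cite[Section~6]{EM}. Condition (c) avoids this obstacle: it
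is $s$-$G_\delta$ on all of $C(H)$, and for co-isometries it is
equivalent to $\dim\ker A=\infty$.

\section{An outlook to other spaces}\label{sout}

Complex scalars were not used, so Theorem~\ref{main} and its proof
hold without change in real Hilbert spaces. The inner product, on the
other hand, is essential from Lemma~\ref{model} on. On $\ell^p$ with
$1<p<\infty$ and $p\neq2$, the contractions whose adjoint is an
isometry form a nowhere dense set in the strong topology \cite{GMM1},
so the direct analogue of the theorem fails there. We refer to
\cite{GMM1} and \cite{GMM2} for results and problems on typical
contractions of these spaces.

\end{document}
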